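\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Growth of the Hilbert function]{The Growth of the Hilbert Function of a Cohen-Macaulay Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound for the growth of the Hilbert function $H$ of a Cohen-Macaulay module of dimension $d>0$ over any Noetherian local ring. If the module has multiplicity $e$, then $H$ is non-decreasing for $n\geq d(d+1)\sqrt e$, and strictly increasing there when $d\geq2$. The order $\sqrt e$ is optimal in every dimension. In residue characteristic zero we show that $H(n-1)>H(n)$ forces $H(n)\geq\binom{n+d+1}{d+1}$, and that this is the only restriction on such a pair of values. This holds for all $n\geq 2$ if $d\leq2$, and for $n\geq 6d^{d+3}$ in general. For a maximal Cohen-Macaulay module over a hypersurface ring we show that $H(n)/\binom{n+d-1}{d-1}$ is non-decreasing.
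\end{abstract}

\maketitle

\section*{Introduction}

Let $(A,\m)$ be a Noetherian local ring with residue field $k$, and let $M$ be a finitely generated $A$-module of dimension $d$ and multiplicity $e(M)$. We write $\lambda$ for length, $G(M)=\bigoplus_{n\geq0}\m^nM/\m^{n+1}M$ for the associated graded module, and
\[
H(M,n)=\lambda(\m^nM/\m^{n+1}M)
\]
for the Hilbert function. We say that it \emph{drops at} $n\geq1$ if $H(M,n-1)>H(M,n)$.

There is no drop when $G(M)$ has positive depth. The question of what remains true when one only knows that $M$ is Cohen-Macaulay (CM) goes back to Sally \cite{Sa}. Elias \cite{El} excluded drops for one-dimensional CM rings of embedding dimension three. Puthenpurakal \cite{P1} excluded them, in every positive dimension, for maximal CM modules over hypersurface rings and for complete intersections of codimension two; further classes are treated in \cite{P2,P3}. On the other hand, one-dimensional CM rings with a drop were found in \cite{HW,Or,GR}, and Gorenstein ones in \cite{OST}.

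The positive results all concern special rings. In arbitrary dimension and codimension, the only restriction we know of in the literature is that drops cannot occur far beyond the Castelnuovo-Mumford regularity of $G(M)$. For CM rings that regularity is bounded by a power of the multiplicity whose exponent grows like $(d-1)!$; see \cite{RTV} and the earlier work \cite{ST}. Our first result shows that drops stop much sooner. It needs no hypothesis on the ring.

\begin{thm}\label{T1}
Let $M$ be a CM module of dimension $d\geq1$ over a Noetherian local ring.
\begin{enumerate}[\rm 1.]
\item If $H(M,l)<\binom{l+d+1}{d+1}$ for some $l$, then $H(M,n-1)\leq H(M,n)$ for all $n\geq d(l-1)$. The inequality is strict if $d\geq2$.
\item The same conclusion holds for all $n\geq d(d+1)\sqrt{e(M)}$.
\item For each $d\geq1$ there is $c>0$ with the following property: there are $d$-dimensional CM local rings $A$ whose Hilbert functions drop at arbitrarily large $n$ with $n\geq c\sqrt{e(A)}$.
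\end{enumerate}
\end{thm}

Elias's theorem is a special case of part 1. When $A$ contains a field, parts 1 and 2 hold for the Hilbert function with respect to any $\m$-primary ideal (Corollary \ref{ideal}).

Macaulay's theorem bounds $H(M,n)$ from above in terms of $H(M,n-1)$. The next result goes in the other direction, and says exactly how far a Hilbert function can fall.

\begin{thm}\label{T2}
Let $d\geq1$ and $n\geq2$, and assume $n\geq6d^{d+3}$ if $d\geq3$. Let $k$ be a field whose characteristic is zero or greater than $n$. For integers $p>q$ the following are equivalent:
\begin{enumerate}[\rm i.]
\item There is a $d$-dimensional CM module $M$, over a local ring with residue field $k$, such that $H(M,n-1)=p$ and $H(M,n)=q$.
\item There is a $d$-dimensional CM local ring $A$, with residue field $k$, such that $H(A,n-1)=p$ and $H(A,n)=q$.
\item $q\geq\binom{n+d+1}{d+1}$.
\end{enumerate}
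\end{thm}

Thus a Hilbert function can fall by any amount, but it cannot fall to a value below the Hilbert function of a regular local ring of dimension $d+2$. The implication iii $\Rightarrow$ ii is proved for all $d\geq 1$, $n\geq2$ and $k$. We do not know whether the restrictions on $n$ and $k$ are needed for i $\Rightarrow$ iii.

For hypersurfaces we obtain the following sharpening of \cite[Theorem 1]{P1}. It is the growth that one would have if $G(M)$ were CM, although $G(M)$ may have depth zero.

\begin{thm}\label{T3}
Let $M$ be a maximal CM module over a hypersurface ring of dimension $d\geq1$. Then $H(M,n)/\binom{n+d-1}{d-1}$ is a non-decreasing function of $n$.
\end{thm}

The positive statements all come from one inequality, Theorem \ref{basic}. Its starting point is the idea of \cite[Section 3]{P1}, which is to study a presentation by a square matrix modulo powers of the maximal ideal. Every CM module has such a presentation over a suitable base of dimension $d+1$. However, the generators of $G(M)$ over this base occur in different degrees, and relations of low order can outnumber the generators of low degree. For $d\geq2$ this affects the Hilbert function in all later degrees. We control the effect by applying Green's hyperplane restriction theorem to the module of relations.

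The paper is arranged as follows. Section 1 fixes notation and recalls the results we use. Section 2 proves the basic inequality. In Section 3 we deduce Theorem \ref{T3} and parts 1 and 2 of Theorem \ref{T1}. Section 4 proves the lower bound in Theorem \ref{T2}. Section 5 constructs the examples that complete Theorems \ref{T1} and \ref{T2}.

\section{Preliminaries}

\begin{s}
Passing to the completion of $A[X]_{\m A[X]}$ does not change Hilbert functions, depths, dimensions or the residue characteristic. So in Sections 1--4 we assume that $A$ is complete and $k$ is infinite. In those sections $M$ is a CM $A$-module of dimension $d\geq1$, and we abbreviate $G=G(M)$, $H(n)=H(M,n)$ and $e=e(M)$. For $j\geq0$ put
\[
\sigma_j=\binom{j+d-1}{d-1},\qquad s_j=\binom{j+d}{d},\qquad T_j=\binom{j+d+1}{d+1},
\]
and let these numbers be $0$ for $j<0$. For $j\geq0$ we have
\begin{equation}\label{binom}
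s_j-s_{j-1}=\sigma_j,\qquad ds_j=(j+d)\sigma_j,\qquad ds_{j-1}=j\sigma_j=(j+d-1)\sigma_{j-1}.
\end{equation}
\end{s}

We need the linear form of Green's theorem \cite{Gr} for modules.

\begin{lemma}\label{green}
Let $V$ be $k$ or a discrete valuation ring with residue field $k$. Let $W$ be a graded $V[X_0,\ldots,X_c]$-module, generated in degree zero, with $\lambda(W_0)<\infty$. Let $j\geq1$.
\begin{enumerate}[\rm 1.]
\item If $y$ is a linear form whose image in $k[X_0,\ldots,X_c]$ is general, then
\[
\lambda\big((W/yW)_j\big)\leq\frac{c}{j+c}\,\lambda(W_j).
\]
\item $\lambda(W_j)/\binom{j+c}{c}\leq\lambda(W_{j-1})/\binom{j-1+c}{c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V=k$, part 1 is the corollary in \cite[Section 3.1]{Gre}. Otherwise let $\pi$ be a uniformizer, apply that case to each $\pi^iW/\pi^{i+1}W$, and use right exactness. Part 2 follows from part 1, since $\lambda(W_j)\leq\lambda((W/yW)_j)+\lambda(W_{j-1})$.
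\end{proof}

\begin{s}
For $x_0,\ldots,x_d\in\m$, let $S=k[X_0,\ldots,X_d]$ act on $G$, with $X_i$ acting as the class of $x_i$ in $\m/\m^2$. We call $x_0,\ldots,x_d$ a \emph{frame} if $G$ is a finite $S$-module. The \emph{level} $r$ of a frame is the largest degree of a minimal generator of $G$ over $S$.

Fix a standard graded polynomial ring $U$ over $k$, in at least $d+3$ variables, with a graded surjection $U\to G(A)$. Since $G$ is generated in degree zero, it has a finite filtration whose quotients have the form $U/J$, with $J$ a homogeneous ideal.
\end{s}

\begin{lemma}\label{ES}
If $H(l)<T_l$, then $d+1$ general linear forms of $U$ lift to a frame of level $r<l$.
\end{lemma}

\begin{proof}
The Eakin-Sathaye theorem \cite{ES}, in the graded form given in \cite{HT,Ca}, says that if $\dim_k(U/J)_l<\binom{l+c}{c}$, then $U/J$ modulo $c$ general linear forms vanishes in degree $l$, and hence in all higher degrees. Apply it with $c=d+1$ to each quotient in the filtration of $G$.
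\end{proof}

\begin{s}\label{upper}
We recall the standard bound $H(l)\leq e\sigma_l$. Let $z_1,\ldots,z_d$ generate a reduction of $\m$ on $M$. This is an $M$-regular sequence. Multiplication by $z_1$ on $M/\m^{l+1}M$ kills $\m^lM/\m^{l+1}M$, and its kernel and cokernel have equal length. So
\[
H(l)\leq\lambda\big(M/(z_1M+(z_2,\ldots,z_d)^{l+1}M)\big)=e\sigma_l.
\]
\end{s}

\begin{s}
For a fixed $n\geq1$ we use the following weights:
\[
\theta=\frac{\sigma_{n-1}}{d},\qquad \psi_j=\frac{\sigma_j-\theta}{s_j}\quad(0\leq j\leq n).
\]
They satisfy $\psi_j=0$ for all $j$ when $d=1$.
\end{s}

\begin{lemma}\label{weights}
\begin{enumerate}[\rm 1.]
\item $\psi_0\leq\psi_1\leq\cdots\leq\psi_n=(d-1)/(n+d-1)$.
\item If $d\geq2$, $0\leq a\leq n$ and $d(a-1)<n$, then $\sigma_{n-a}>\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities \eqref{binom} give the value of $\psi_n$ and, for $1\leq j\leq n$,
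\[
\psi_j-\psi_{j-1}=\frac{\sigma_j(\sigma_{n-1}-\sigma_{j-1})}{d\,s_js_{j-1}}\geq0.
\]
Part 2 is clear for $a=0$. For $a\geq1$,
\[
\frac{\sigma_{n-a}}{\sigma_{n-1}}=\prod_{i=0}^{d-2}\Big(1-\frac{a-1}{n+i}\Big)\geq1-\frac{(d-1)(a-1)}{n}>\frac1d.\qedhere
\]
\end{proof}

\section{The basic inequality}

Fix a frame $x_0,\ldots,x_d$ of level $r$. Let $a_1,\ldots,a_\mu$ be the degrees of a minimal homogeneous generating set of $G$ over $S$, so that $0\leq a_i\leq r$.

By Cohen's theorem there is a complete discrete valuation ring $V$, with uniformizer $\pi$, and a local homomorphism $V\to A$ inducing an isomorphism of residue fields. (If $A$ contains a field, take $V=k[[\pi]]$ and $\pi\mapsto0$.) Let $R=V[[x_0,\ldots,x_d]]$ be the power series ring, mapping to $A$ in the evident way. Let $\n$ be its maximal ideal and put $\q=(x_0,\ldots,x_d)R$. Then $G(R)=S[\Pi]$, where $\Pi$ is the initial form of $\pi$.

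\begin{lemma}\label{pres}
There is an exact sequence $0\to N\to F\to M\to0$ of finite $R$-modules, and a separated filtration $F=F_0\supseteq F_1\supseteq\cdots$ with $\n F_t\subseteq F_{t+1}$, such that:
\begin{enumerate}[\rm 1.]
\item $F_t$ maps onto $\m^tM$ for all $t$, and $\gr F\cong\bigoplus_iS(-a_i)$ as an $S$-module.
\item The initial module of $\q^jF$ in $\gr F$ is $(X_0,\ldots,X_d)^j\gr F$, for all $j$.
\item $\lambda(N/\q N)=\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F'$ be the free $R$-module on $e_1,\ldots,e_\mu$, filtered by $F'_t=\bigoplus\n^{t-a_i}e_i$, where $\n^j=R$ for $j\leq0$. Send the $e_i$ to lifts of the chosen generators of $G$. The map $\gr F'\to G$ is onto. By completeness $F'_t\to\m^tM$ is onto for all $t$, and so the kernel of $\gr F'\to G$ is the initial module of the kernel of $F'\to M$.

The images of the initial forms $e_i^*$ generate $G$ over $S$. Hence the kernel of $F'\to M$ contains elements $\rho_1,\ldots,\rho_\mu$ with initial forms
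\[
\rho_i^*=\Pi e_i^*-\sum_j\phi_{ij}e_j^*,\qquad\phi_{ij}\in S.
\]
The $\rho_i^*$ are linearly independent over $S[\Pi]$, because their determinant is monic in $\Pi$. Therefore they generate the initial module of $\sum R\rho_i$. Give $F=F'/\sum R\rho_i$ the quotient filtration, and let $N$ be the kernel of $F\to M$. Then part 1 holds.

Since $X_0,\ldots,X_d$ is a regular sequence on $\gr F$, the sequence $\mathbf x=x_0,\ldots,x_d$ is regular on $F$, and $\lambda(F/\q F)=\mu$. So the two modules in part 2 have the same colength $\mu T_{j-1}$. One contains the other, and so they are equal.

Finally consider Koszul homology. As $M$ is CM of dimension $d$, we have $H_i(\mathbf x;M)=0$ for $i\geq2$. The Euler characteristic of $\mathbf x$ on $M$ is zero, since $\mathbf x$ has $d+1>\dim M$ elements. Thus the two ends of the exact sequence
\[
0\to H_1(\mathbf x;M)\to N/\q N\to F/\q F\to H_0(\mathbf x;M)\to0
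\]
have equal length. This gives part 3.
\end{proof}

\begin{theorem}\label{basic}
Let $n\geq\max\{1,r\}$. Put $\gamma_j=\dim_kS_jG_{n-j}$ for $0\leq j\leq n$, and $\gamma_{n+1}=0$. Then
\begin{equation}\label{main}
H(n)-H(n-1)\ \geq\ \sum_{j=0}^n(\gamma_j-\gamma_{j+1})\psi_j\ =\ \psi_0\gamma_0+\sum_{j=1}^n(\psi_j-\psi_{j-1})\gamma_j.
\end{equation}
\end{theorem}

\begin{proof}
Take $F$ and $N$ as in Lemma \ref{pres}. Put
\[
P=F/F_{n+1},\qquad E=N/(N\cap F_{n+1})\subseteq P,
\]
so that $P/E=M/\m^{n+1}M$. Put also
\[
\eta(t)=\lambda\Big(\frac{N\cap F_t}{N\cap F_{t+1}}\Big)=\dim_k(\gr F)_t-H(t).
\]
The module $E$ has finite length and is killed by $\q^{n+1}$.

Let $y_0$ be a $V$-linear combination of the $x_i$ that is general in the sense of Lemma \ref{green} for $W=\gr_\q E$. Put $\ov E=E/y_0E$. Then $\ov W=\gr_\q\ov E$ is a module over a polynomial ring in $d$ variables over $V$. Let $y_1$ be a $V$-linear combination of the $x_i$ that is general for $\ov W$. Define
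\[
b_j=\frac{\lambda(\ov W_j)}{\sigma_j},\qquad c_j=\#\{i\mid a_i\leq n-j\},\qquad\delta_j=c_j-b_j.
\]
These numbers vanish for $j>n$. Since $n\geq r$ we have $c_0=\mu$, while $b_0=\lambda(E/\q E)\leq\mu$ by Lemma \ref{pres}.3. Hence
\begin{equation}\label{count}
\delta_0\geq0.
\end{equation}

\emph{Step 1: $H(n)=\sum_j\sigma_j\delta_j$.}
The initial form of $y_0$ is regular on $\gr F$, so $(F_{t+1}:_Fy_0)=F_t$ for all $t$. Thus $(0:_Ey_0)$ has length $\eta(n)$, and so
\[
\eta(n)=\lambda(\ov E)=\sum_j\sigma_jb_j.
\]
Also $\dim_k(\gr F)_n=\sum_is_{n-a_i}=\sum_j\sigma_jc_j$. Subtracting gives the claim.

\emph{Step 2: $H(n)-H(n-1)\geq\sum_j(\sigma_j-\sigma_{j-1})\delta_j$.}
Let $E'=N/(N\cap F_n)$. As in Step 1, $\eta(n-1)=\lambda(E'/y_0E')$. The kernel of the surjection $\ov E\to E'/y_0E'$ is the image of $N\cap F_n$, which is killed by $y_1$. Therefore
\begin{align*}
\eta(n)-\eta(n-1)&\leq\lambda(0:_{\ov E}y_1)=\lambda(\ov E/y_1\ov E)\\
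&\leq\lambda(\ov W/y_1\ov W)\leq\sum_j(\sigma_j-\sigma_{j-1})b_j.
\end{align*}
The last inequality is Lemma \ref{green}.1 with $c=d-1$, because $\sigma_j-\sigma_{j-1}=\frac{d-1}{j+d-1}\sigma_j$ for $j\geq1$. On the other hand,
\[
\dim_k(\gr F)_n-\dim_k(\gr F)_{n-1}=\sum_i\sigma_{n-a_i}=\sum_j(\sigma_j-\sigma_{j-1})c_j.
\]
Subtracting gives the claim.

\emph{Step 3.} For $0\leq j\leq n+1$ put
\[
D_j=s_{j-1}\delta_j+\sum_{i\geq j}\sigma_i\delta_i.
\]
Then $D_{n+1}=0$, and $D_0=H(n)=\gamma_0$ by Step 1. We claim that $D_j\geq\gamma_j$ for $1\leq j\leq n$. The proof compares two estimates for the length of $K=(0:_{\q^jE}y_0)$.

The module $K$ lies in $\q^jP\cap(F_n/F_{n+1})$. By Lemma \ref{pres}.2 this intersection is $S_j(\gr F)_{n-j}$, which has dimension
\[
\sum_{a_i\leq n-j}s_{n-a_i}=s_{j-1}c_j+\sum_{i\geq j}\sigma_ic_i.
\]
It maps onto $S_jG_{n-j}$, and $K\subseteq E$ maps to zero. Hence
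\begin{equation}\label{Kup}
\lambda(K)\leq s_{j-1}c_j+\sum_{i\geq j}\sigma_ic_i-\gamma_j.
\end{equation}

For a lower bound, note that $\lambda(K)=\lambda(\q^jE/y_0\q^jE)$, and consider the chain
\[
\q^jE\ \supseteq\ \q^jE\cap y_0E\ \supseteq\ y_0\q^{j-1}E\ \supseteq\ y_0\q^jE.
\]
The first quotient is $\q^j\ov E$, of length $\sum_{i\geq j}\sigma_ib_i$. The last quotient maps onto $y_0W_{j-1}\subseteq W_j$. Now use Lemma \ref{green}.1 with $c=d$, and the surjection $W/y_0W\to\ov W$:
\[
\lambda(y_0W_{j-1})\geq\frac jd\,\lambda\big((W/y_0W)_j\big)\geq\frac jd\,\sigma_jb_j=s_{j-1}b_j.
\]
So $\lambda(K)\geq s_{j-1}b_j+\sum_{i\geq j}\sigma_ib_i$. Together with \eqref{Kup}, this proves the claim.

\emph{Step 4.} We have $D_j-D_{j+1}=s_j(\delta_j-\delta_{j+1})$. By Step 2, \eqref{count} and summation by parts,
\begin{align*}
H(n)-H(n-1)&\geq\sum_{j=0}^n(\sigma_j-\sigma_{j-1})\delta_j-\theta\delta_0
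=\sum_{j=0}^n(\sigma_j-\theta)(\delta_j-\delta_{j+1})\\
&=\sum_{j=0}^n\psi_j(D_j-D_{j+1})
=\psi_0D_0+\sum_{j=1}^n(\psi_j-\psi_{j-1})D_j.
\end{align*}
The theorem now follows from Step 3 and Lemma \ref{weights}.1.
\end{proof}

\section{Monotonicity}

\begin{proposition}\label{level}
If $M$ has a frame of level $r$, then for all $n\geq\max\{1,r\}$,
\[
H(n)-H(n-1)\geq\psi_{n-r}H(n).
\]
\end{proposition}

\begin{proof}
We have $\gamma_0\geq\gamma_1\geq\cdots\geq\gamma_{n+1}=0$, and $\gamma_j=H(n)$ for $j\leq n-r$. So the differences $\gamma_j-\gamma_{j+1}$ are non-negative, add up to $H(n)$, and vanish for $j<n-r$. Apply Theorem \ref{basic} and Lemma \ref{weights}.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The ideal $\m$ is generated by $d+1$ elements, and they form a frame of level $0$. Proposition \ref{level} and the value of $\psi_n$ give $(n+d-1)H(n-1)\leq nH(n)$. By \eqref{binom} this says that $H(n-1)/\sigma_{n-1}\leq H(n)/\sigma_n$.
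\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, parts 1 and 2]
1. By Lemma \ref{ES} there is a frame of level $r\leq l-1$. Let $n\geq1$ and $n\geq d(l-1)$. Then $n\geq r$ and $d(r-1)<n$. So $\psi_{n-r}=0$ if $d=1$, and $\psi_{n-r}>0$ if $d\geq2$, by Lemma \ref{weights}.2. Since $H(n)>0$, Proposition \ref{level} gives the result.

2. We have
\[
\frac{T_j}{\sigma_j}=\frac{(j+d)(j+d+1)}{d(d+1)}.
\]
So by \ref{upper} there is a least $l$ with $H(l)<T_l$, and $l\geq1$. Then $T_{l-1}\leq H(l-1)\leq e\sigma_{l-1}$, which gives $(l+d-1)(l+d)\leq d(d+1)e$. Hence $l-1\leq(d+1)\sqrt e$, and part 1 applies.
\end{proof}

A change of rings used in \cite[Section 3]{P1} transfers these results to other ideals.

\begin{corollary}\label{ideal}
Suppose that $A$ contains a field, and let $I$ be an $\m$-primary ideal. Then parts 1 and 2 of Theorem \ref{T1} hold for the function $\lambda(I^nM/I^{n+1}M)$, with $e(M)$ replaced by the multiplicity of $M$ with respect to $I$.
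\end{corollary}

\begin{proof}
Choose a coefficient field of $A$, and map a power series ring $Q$ over it to $A$ by sending the variables to generators of $I$. Then $M$ is a finite CM $Q$-module of dimension $d$, and its Hilbert function over $Q$ is $\lambda(I^nM/I^{n+1}M)$.
\end{proof}

\section{The threshold}

The next theorem is the implication i $\Rightarrow$ iii of Theorem \ref{T2}.

\begin{theorem}\label{threshold}
Let $d$, $n$ and $k$ be as in Theorem \ref{T2}. If $H(n)<T_n$, then $H(n-1)\leq H(n)$.
\end{theorem}

For $d=1$ this is contained in Theorem \ref{T1}.1, so assume $d\geq2$. Some of the weights $\psi_j$ may now be negative. We show that the right side of \eqref{main} is still non-negative for a general frame.

\begin{s}\textbf{Reduction to monomials.}
Choose a general basis $X_0,\ldots,X_d,Y_1,\ldots,Y_m$ of $U_1$. By Lemma \ref{ES} the $X_i$ lift to a frame of level less than $n$, so Theorem \ref{basic} applies.

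The numbers $\gamma_j$ make sense for any finite graded $U$-module $L$:
\[
\gamma_j(L)=\dim_kL_n-\dim_k\big(L/(X_0,\ldots,X_d)^jL\big)_n.
\]
Let $U/J_1,\ldots,U/J_t$ be the quotients in a filtration of $G$. By right exactness $\gamma_j(G)\geq\sum_i\gamma_j(U/J_i)$, with equality for $j=0$. In view of the last expression in \eqref{main} and Lemma \ref{weights}.1, it suffices to show that this expression is non-negative for each $U/J=U/J_i$.

Order the monomials of $U$ by degree, then by degree in the variables $Y$, and then lexicographically with $Y_m>\cdots>Y_1>X_d>\cdots>X_0$. Let $\B$ be the set of monomials of degree $n$ outside the initial ideal of $J$. Then $|\B|\leq H(n)<T_n$.

As the coordinates are general, the initial ideal is Borel-fixed, by the theorem of Galligo and Bayer-Stillman. By our assumption on the characteristic, this implies the following; see \cite[Theorems 15.18, 15.20 and 15.23]{Ei}.
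\begin{quote}
$(*)$ If one factor of a monomial in $\B$ is replaced by a smaller variable, the result is again in $\B$.
\end{quote}

Write $\deg_X$ for the degree in the variables $X$. The monomials of degree $n$ with $\deg_X\geq j$ are smaller than all others of degree $n$. So those among them that lie in $\B$ give a basis of $S_j(U/J)_{n-j}$. Hence $\gamma_j-\gamma_{j+1}$ is the number of elements of $\B$ with $\deg_X=j$, and we must prove that
\begin{equation}\label{goal}
\sum_{w\in\B}\psi_{\deg_Xw}\geq0.
\end{equation}
\end{s}

\begin{s}\textbf{Grouping the terms.}\label{chains}
Let $u$ be a monomial of degree $b\leq n$ in $Y_2,\ldots,Y_m$. For $0\leq j\leq n-b$ put
\[
\X_j(u)=\{\text{monomials }v\in S_j\mid uY_1^{\,n-b-j}v\in\B\},\qquad\epsilon_j(u)=|\X_j(u)|/s_j.
\]
The sum in \eqref{goal} is the sum over all $u$ of
\[
\Phi(u)=\sum_{j=0}^{n-b}\epsilon_j(u)(\sigma_j-\theta).
\]
By $(*)$, $X_i\X_j(u)\subseteq\X_{j+1}(u)$ for $j<n-b$. Lemma \ref{green}.2, applied to $S/(\X_j(u))$, shows that $\epsilon_j(u)$ is non-decreasing in $j$.

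Suppose that $\Phi(u)<0$. Let $l$ be the least $j$ with $\X_j(u)\neq\emptyset$, and put $a=n-l$, so that $a\geq b$. Both $\epsilon_j(u)$ and $\sigma_j$ are non-decreasing, so Chebyshev's sum inequality gives
\begin{equation}\label{bad}
\sum_{j=l}^{n-b}(\sigma_j-\theta)<0.
\end{equation}

Pick $v\in\X_l(u)$. By $(*)$, the set $\B$ contains $vY_2^iv'$ for every $0\leq i\leq b$ and every monomial $v'$ of degree $a-i$ in $X_0,\ldots,X_d,Y_1$. Therefore
\begin{equation}\label{shadow}
\sum_{i=0}^bT_{a-i}\leq|\B|<T_n.
\end{equation}
We shall also use the following consequence of \eqref{binom}:
\begin{equation}\label{full}
\sum_{j=0}^{n-1}(\sigma_j-\theta)=\frac nd(\sigma_n-\sigma_{n-1})\geq0.
\end{equation}
\end{s}

\begin{proof}[Proof of Theorem \ref{threshold} for $d\geq3$]
We show that $\Phi(u)<0$ is impossible. Suppose that it holds, and keep the notation of \ref{chains}.

By \eqref{bad} we have $\sigma_l<\theta$. So Lemma \ref{weights}.2 gives $a>n/d$, and moreover
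\[
\sum_{j<l}(\theta-\sigma_j)=l\theta-\frac ld\sigma_l\geq\frac{d-1}{d}\,l\theta.
\]
If $b=0$, this inequality and \eqref{full} contradict \eqref{bad}, since $\sigma_n>\theta$. So $b\geq1$. Each of the $b-1$ terms $\sigma_j-\theta$ with $n-b<j<n$ is at most $(d-1)\theta$. Hence \eqref{bad} and \eqref{full} give
\[
0>\frac{d-1}{d}\,l\theta-(b-1)(d-1)\theta,
\]
that is, $db>l+d$.

Put $\varepsilon=1/(2d+2)$, so that $(1-\varepsilon)^{d+1}\geq1/2$. Note that $T_j\geq(j/n)^{d+1}T_n$ for $0\leq j\leq n$.

If $l+1\leq\varepsilon n$, then $a-1\geq(1-\varepsilon)n$. So $T_a+T_{a-1}\geq T_n$, contrary to \eqref{shadow}.

If $l+1>\varepsilon n$, then $b>\varepsilon n/d$. There are more than $\varepsilon n/d$ integers $i$ with $0\leq i\leq\varepsilon n/d$, and each of them satisfies $a-i\geq(1-\varepsilon)n/d$. Therefore
\[
\sum_{i=0}^bT_{a-i}\geq\frac{\varepsilon n}{d}\cdot\frac{T_n}{2d^{d+1}}=\frac{n}{4(d+1)d^{d+2}}\,T_n\geq T_n,
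\]
because $n\geq6d^{d+3}$. This again contradicts \eqref{shadow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold} for $d=2$]
Here $\sigma_j=j+1$ and $\theta=n/2$. Suppose that $\Phi(u)<0$, and keep the notation of \ref{chains}. Inequality \eqref{bad} says that $b\geq l+3$. Since $b\leq n-l$, we get $n\geq2l+3$.

Suppose first that $n\geq2l+4$. We claim that $\sum_{i=0}^{l+3}T_{n-l-i}\geq T_n$, which contradicts \eqref{shadow}. Each ratio $T_{n-l-i}/T_n$ is non-decreasing in $n$, so it suffices to treat $n=2l+4$. In that case the claim reads $\binom{l+8}{4}-1\geq\binom{2l+7}{3}$. Multiplied by $24$, the difference of the two sides is
\[
(l^2-3l-30)^2+14l^2+30l-84,
\]
which is positive for all integers $l\geq0$.

Thus $n=2l+3$ and $a=b=l+3$. Suppose that $u\neq Y_2^b$. By $(*)$, the set $\B$ then contains $vv'$ and $vY_3v''$, where $v'$ and $v''$ are any monomials in $X_0,X_1,X_2,Y_1,Y_2$ of degrees $a$ and $a-1$. Hence
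\begin{align*}
|\B|&\geq\binom{l+7}{4}+\binom{l+6}{4}=\frac{(l+4)(l+5)^2(l+6)}{12}\\
&\geq\frac{(l+3)^2(l+6)^2}{12}\geq\frac{4(l+3)^2(l+2)}{3}\geq\binom{2l+6}{3}=T_n,
\end{align*}
a contradiction.

So at most one $u$ has $\Phi(u)<0$, namely $u=Y_2^{(n+3)/2}$, and for it $\Phi(u)=-\epsilon_l(u)/2$. By $(*)$ we have $\epsilon_l(u)\leq\epsilon_l(1)\leq\epsilon_n(1)$. By Chebyshev's inequality and \eqref{full}, the terms of $\Phi(1)$ with $j<n$ have a non-negative sum. Hence $\Phi(1)\geq\epsilon_n(1)(n/2+1)$, so that $\Phi(1)+\Phi(u)\geq0$. This proves \eqref{goal}.
\end{proof}

\section{Examples}

In this section $k$ is any field, $d\geq1$, and $Q=k[[x_0,\ldots,x_{d+1}]]$ has maximal ideal $\n$. Thus $H(Q,j)=T_j$. For a $Q$-module $C$, let $Q\ltimes C$ be the idealization. For $j\geq1$ the $j$-th power of its maximal ideal is $\n^j\oplus\n^{j-1}C$, so
\begin{equation}\label{idealization}
H(Q\ltimes C,j)=T_j+H(C,j-1).
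\end{equation}

We approximate $Q\ltimes C$ by CM rings of dimension $d$. The construction combines two classical devices: Bourbaki sequences of syzygy modules, as in \cite{EG}, and the basic double link of \cite{LR}.

\begin{proposition}\label{approx}
Let $C\neq0$ be a finite $Q$-module with $\n^tC=0$. There is a module-finite $Q$-algebra $A$, which is a CM local ring of dimension $d$, with an isomorphism of $Q$-algebras
\[
A/\n^tA\cong(Q/\n^t)\ltimes C.
\]
In particular $H(A,j)=T_j+H(C,j-1)$ for $1\leq j<t$.
\end{proposition}

\begin{proof}
\emph{Step 1: a CM module.} Take an exact sequence
\[
0\to E\to P_1\xrightarrow{\ \partial\ }P_0\to C\to0
\]
with $P_0$ and $P_1$ finite free. The module $E$ is torsion-free, and it is non-zero because $C$ has projective dimension $d+2\geq3$. By Bourbaki's theorem \cite[Ch.\ VII, \S4, Theorem 6]{Bo} there is a non-zero map $\alpha\colon E\to Q$ with free kernel. Since $Q$ is factorial, we may divide by a common factor and assume that $J=\alpha(E)$ has height at least two.

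As $\Ext^2_Q(C,Q)=0$, the map $\alpha$ extends to $P_1$. Let $L$ be the cokernel of $(\partial,\alpha)\colon P_1\to P_0\oplus Q$, and let $u\in L$ be the class of $(0,1)$. Then $L/Qu\cong C$ and $\ann u=J$, so $L\neq0$ and $\dim L\leq d$. The kernel of $(\partial,\alpha)$ is free, so $L$ has projective dimension at most two. Hence $L$ is CM of dimension $d$.

\emph{Step 2: a multiplication.} Choose $0\neq g\in\n^t\cap\ann L$. Choose $f\in\n^{2t}$ that is regular on both $L$ and $Q/(g)$. Since $C_f=0$, we may regard $L$ as a submodule of the ring $(Q/J)_f$, with $u=1$. For $y,z\in L$ put $y*z=fyz$. We have $\n^tL\subseteq Qu$, so $fy\in\n^tu$, and therefore $y*z\in\n^tL$.

Thus $*$ is a commutative, associative, $Q$-bilinear product on $L$. So $A'=Q/(g)\oplus L$ is a $Q$-algebra under
\[
(a,y)(b,z)=(ab,\ az+by+y*z).
\]
The element $\omega=(f,-u)$ kills $0\oplus L$, so $Q\omega$ is an ideal of $A'$. Put $A=A'/Q\omega$.

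\emph{Step 3: the properties of $A$.} Since $f$ is regular on $Q/(g)$, there is an exact sequence of $Q$-modules
\[
0\to L\to A\to Q/(f,g)\to0.
\]
So $A$ is a CM $Q$-module of dimension $d$. Next, $f\in\n^t$ and $\n^tL\subseteq Qu$, so
\[
Q\omega+\n^tA'=\n^t/(g)\oplus Qu.
\]
This ideal contains $L*L$. Hence $A/\n^tA\cong(Q/\n^t)\ltimes C$, and in particular $A$ is local. The last assertion follows from \eqref{idealization}, because $\n^tA$ lies in the $t$-th power of the maximal ideal of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The implication ii $\Rightarrow$ i is trivial, and i $\Rightarrow$ iii is Theorem \ref{threshold}. Assume iii, and put
\[
C_j=Q/(x_0^j,x_1,\ldots,x_{d+1}),\qquad C=C_{n-1}^{\,p-q+s_n}\oplus C_n^{\,q-T_n}.
\]
Since $T_n-T_{n-1}=s_n$, we get $H(C,n-2)=p-T_{n-1}$ and $H(C,n-1)=q-T_n$. Proposition \ref{approx} with $t=n+1$ gives a ring as in ii.
\end{proof}

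\begin{example}
For $d=2$ and $C=k^7$ we obtain two-dimensional CM local rings whose Hilbert function begins $1,11,10,20$. In characteristic zero, Theorem \ref{T2} shows that no two-dimensional CM module has a drop at $2$ to a value smaller than $10$.
\end{example}

\begin{proof}[Proof of Theorem \ref{T1}, part 3]
Put $\nu=(d+3)^{d+1}$, and let $A$ be given by Proposition \ref{approx} for $C=k^\nu$ and $t=d+3$. For $h\geq1$ let $\varphi\colon Q\to Q$ be the $k$-algebra map $x_i\mapsto x_i^h$. It is finite and flat of rank $h^{d+2}$.

Let $A_h$ and $C^{(h)}$ be the base changes of $A$ and $C$ along $\varphi$. Then
\[
C^{(h)}=\big(Q/(x_0^h,\ldots,x_{d+1}^h)\big)^\nu,
\]
and $A_h$ is CM of dimension $d$. Since $\varphi(\n^t)\subseteq\n^{ht}$, the algebras $A_h$ and $Q\ltimes C^{(h)}$ agree modulo $\n^{ht}$. So $A_h$ is local, and \eqref{idealization} gives
\[
H(A_h,h)=T_h+\nu T_{h-1},\qquad H(A_h,(d+2)h)=T_{(d+2)h}.
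\]
Now
\[
\frac{T_{(d+2)h}}{T_{h-1}}=\prod_{i=1}^{d+1}\frac{(d+2)h+i}{h-1+i}\leq\nu.
\]
Hence the Hilbert function of $A_h$ drops at some $n>h$.

It remains to bound the multiplicity. The ideal $\varphi(\n)Q$ is a reduction of $\n^h$, so
\[
h^d\,e(\n;A_h)=e(\varphi(\n)Q;A_h)=h^{d+2}\,e(\n;A).
\]
Therefore $e(A_h)\leq e(\n;A_h)=h^2e(\n;A)$. So $n>c\sqrt{e(A_h)}$ with $c=e(\n;A)^{-1/2}$, and $c$ does not depend on $h$.
\end{proof}

\end{document}
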